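\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1. #2.}\ }

\title{Sharp upper tails for intersection local times\\ in critical and supercritical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $l_T$ be the local times of the continuous time simple random walk on $\Z^d$, and let $I_T=\sum_x l_T(x)^q$. For $q=\frac d{d-2}$, Castell found the exact asymptotics of $\log P[I_T-EI_T\ge\xi_T]$ when $\xi_T\gg T$, and conjectured their form at smaller scales. For $d\ge4$ and every real $q\ge\frac d{d-2}$, we obtain these asymptotics in the whole range $\sqrt T\ll\xi_T\ll T^q$. This proves the conjecture and describes the crossover between its two regimes. For $d=q=3$, we obtain them down to $\sqrt T$ times a power of $\log T$, and the conjecture turns out to be false. For the mutual intersections of $q$ independent walks in critical dimension, we extend Castell's theorem from deviations larger than $T$ to deviations larger than a power of $\log T$.
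\end{abstract}

\section{Introduction}

\subsection*{Position of the problem}

Throughout, $d\ge3$ and $(X_t,t\ge0)$ is the random walk on $\Z^d$, started at $0$, with generator $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. We write $l_T(x)$ for the time it spends at $x$ during $[0,T]$. For a real $q>1$, set
\[
I_T=\sum_{x}l_T(x)^q,\qquad \hat I_T=I_T-EI_T .
\]
When $q$ is an integer, we also consider $Q_T=\sum_x\prod_{i=1}^q l^{(i)}_T(x)$, built from $q$ independent walks. We look for the asymptotics of $\log P[\hat I_T\ge\xi_T]$, with the exact constant. They depend on the position of $q$ relative to
\[
q_c=\frac d{d-2}.
\]
We treat $q\ge q_c$, and refer to \cite{Chen} for the subcritical theory and for motivation. Table~\ref{tab} lists the closest earlier results.

\begin{table}[ht]
\centering
\caption{Earlier results on $\log P[\hat I_T\ge \xi_T]$ for $q\ge q_c$}\label{tab}
\medskip
\begin{tabular}{llll}
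\hline
Case & Scale & Precision & Reference\\
\hline
$q=q_c$ & $T\ll\xi_T\ll T^q$ & exact constant & \cite{Castell}\\
$q=q_c$ & $\xi_T=yT$, $y$ large & up to constants & \cite{Castell}\\
$q=2$, $d\ge5$ & $\xi_T=yT$ & exact constant & \cite{A09} (discrete time)\\
$q>q_c$ & $\xi_T\ge T$ & up to constants & \cite{A10} (discrete time)\\
$q=2$, $d\ge4$ & $\sqrt T\ll\xi_T\le\sqrt{T\log\log T}$ & Gaussian tail & see \cite[Table 2]{Castell}\\
\hline
\end{tabular}
\end{table}

Laurent \cite{Laurent} extended the first line to stable walks, including supercritical exponents, again for $\xi_T\gg T$. Some upper bounds below the scale of the mean, without the exact constant, appear in \cite{A10,FMW}. The supercritical mutual intersections are treated in \cite{CM}.

Two questions were left open by these works. Asselah \cite{A10} asked what happens for $q=q_c$ at the scale $T$ of the mean. Castell \cite{Castell} conjectured that for $q=q_c$ there are only two regimes: a Gaussian one for $\xi_T\ll T^{q/(2q-1)}$, and one governed by the discrete Sobolev constant for $\xi_T\gg T^{q/(2q-1)}$. She raised the same question for $q>q_c$.

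Here is a heuristic reason why the answer depends on $d$. Staying a time $t$ in a ball of radius $R$ has probability about $e^{-t/R^2}$, and produces local times of density $u=t/R^d$. The resulting excess of $I_T$ per site is of order $u^q$ if $u\gg1$, and of order $u^2$ if $u\ll1$. For $d\ge4$ one has $q_c\le2$, so that low densities bring no advantage. For $d=3$ one has $q_c=3$, and they do.

\subsection*{Main results}

Let $\En(f)=\sum_{x}\sum_{j=1}^d(f(x+e_j)-f(x))^2$, and
\[
\chi=\chi_{d,q}=\inf\bigl\{\En(f)/\|f\|_{2q}^2:\ f\ne0\text{ finitely supported}\bigr\}.
\]
The discrete Sobolev inequality says that $\chi>0$ for $q\ge q_c$. For $q=q_c$, $\chi$ is the constant $1/C_S^2(d)$ of \cite{Castell}. Let $G(x)=El_\infty(x)$ be the Green function, and $g=G(0)$.

\begin{theo}[Deviations of $I_T$ for $d\ge4$]\label{th4}
Let $d\ge4$ and $q\ge q_c$. The limit $\sigma^2=\lim_{T\to\infty}\operatorname{var}(I_T)/T$ exists in $(0,\infty)$. If $\sqrt T\ll\xi_T\ll T^q$, then
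\[
-\log P[\hat I_T\ge\xi_T]\sim\Psi_T(\xi_T),\qquad
\Psi_T(\xi):=\min_{0\le u\le\xi}\Bigl\{\frac{u^2}{2\sigma^2T}+\chi(\xi-u)^{1/q}\Bigr\}.
\]
\end{theo}

\begin{Remark}
One has $\Psi_T(\xi)\sim\xi^2/(2\sigma^2T)$ for $\xi\ll T^{q/(2q-1)}$, and $\Psi_T(\xi)\sim\chi\xi^{1/q}$ for $\xi\gg T^{q/(2q-1)}$. Thus Castell's conjecture and its supercritical version hold for $d\ge4$. The theorem also covers $\xi\asymp T^{q/(2q-1)}$. The formula there has the form found by Nagaev \cite{Nagaev} for independent variables with stretched exponential tails.
\end{Remark}

For $d=q=3$ and $y>0$, define $\mathcal J(y)=\min\{\mathcal J_0(y),\chi y^{1/3}\}$, where
\[
\mathcal J_0(y)=\inf\Bigl\{\|\nabla\varphi\|_2^2:\ \varphi\in H^1(\R^3),\ \|\varphi\|_2\le1,\ \int_{\R^3}(\varphi^6+6g\varphi^4)\ge y\Bigr\}.
\]
Let $\kappa$ be the best constant in the Gagliardo--Nirenberg inequality $\|\varphi\|_4\le\kappa\|\varphi\|_2^{1/4}\|\nabla\varphi\|_2^{3/4}$ on $\R^3$.

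\begin{theo}[Deviations of $I_T$ for $d=3$]\label{th3}
Let $d=q=3$. There is a constant $A_0$ such that, if $\sqrt T(\log T)^{A_0}\le\xi_T\ll T^3$, then
\[
-\log P[\hat I_T\ge\xi_T]\sim T^{1/3}\mathcal J(\xi_T/T).
\]
There is $y_c\in(0,\infty)$ such that $\mathcal J(y)<\chi y^{1/3}$ for $y<y_c$ and $\mathcal J(y)=\chi y^{1/3}$ for $y\ge y_c$. As $y\to0$, $\mathcal J(y)\sim(y/(6g\kappa^4))^{2/3}$.
\end{theo}

\begin{Remark}
The conjecture is therefore false for $d=3$. For $T^{3/5}\ll\xi_T\ll T$ it predicts the speed $\xi_T^{1/3}$, whereas the true speed is $\xi_T^{2/3}T^{-1/3}$. The threshold $y_c$ is finite because the discrete and continuous Sobolev constants differ, contrary to a side remark in \cite{Castell}.
\end{Remark}

\begin{Remark}
One has $EI_T/T\to\gamma:=\Gamma(q+1)g^{q-1}$, by \eqref{mean} below. For $q=q_c$ and every $y>\gamma$, the two theorems give
\[
\lim_{T\to\infty}T^{-1/q}\log P[I_T\ge yT]=
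\begin{cases}-\chi\,(y-\gamma)^{1/q},&d\ge4,\\ -\mathcal J(y-\gamma),&d=3.\end{cases}
\]
This replaces the two different bounds of \cite[Theorem 3]{Castell}, which were stated for large $y$ only.
\end{Remark}

The last result was proved in \cite[Theorem 2]{Castell} for $T^{1/q}\ll b_T\ll T$.

\begin{theo}[Deviations of $Q_T$]\label{thQ}
Let $(d,q)=(4,2)$ or $(3,3)$. There is a constant $A_0$ such that, if $(\log T)^{A_0}\le b_T\ll T$, then
\[
\lim_{T\to\infty}\frac1{b_T}\log P[Q_T\ge b_T^q]=-q\chi .
\]
\end{theo}

\subsection*{Sketch of the proof}

The proof in \cite{Castell} rests on an isomorphism theorem, and does not separate $I_T$ from its mean. We proceed differently. We average $l_T$ over a partition of space into a few dyadic cubes of unequal sizes, chosen according to the path. The averaged field $\Pi l_T$ has so few degrees of freedom that a union bound and the Feynman--Kac formula give its sharp tail. The main work is to compare $\hat I_T$ with a function of $\Pi l_T$.

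For $d\ge4$ we show that, up to negligible errors,
\[
\hat I_T\le S+\|\Pi l_T\|_q^q,
\]
where $S$ is a sum of small independent terms. The exponential tilt which makes $S$ large is invariant under time reversal. A comparison of Dirichlet forms then shows that the tail bound for $\Pi l_T$ survives the tilt, so that the costs of the two terms add up. For $d=3$, a martingale identity gives
\[
\hat I_T\approx\|\Pi l_T\|_3^3+6g\|\Pi l_T\|_2^2 ,
\]
and the quadratic term is responsible for the new regime.

Several ingredients are borrowed. The bisection of the time interval goes back to Westwater and Le Gall \cite{LeGall}, and was adapted to real $q$ in \cite{A10}. Adaptive dyadic partitions come from \cite{BS}, and Lemma~\ref{poinc} is an elementary relative of the Fefferman--Phong inequality \cite{Feff}. Counting overcrowded cubes is central in the work of Asselah and Schapira on the range \cite{AS}. Our martingale identity is a lattice version of the Tanaka formulas of Rosen \cite{Rosen} and Yor. Variational problems similar to $\mathcal J_0$ appear in \cite{BBH,Sz}.

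\subsection*{An open question}

For $d=q=3$ we do not treat the window $\sqrt{T\log T}\ll\xi_T\le\sqrt T(\log T)^{A_0}$. By analogy with the case $q=2$ in \cite{Chen}, we expect a Gaussian regime ending at $\sqrt T(\log T)^{3/4}$. We also leave open the case $d=3$, $q>3$, and the best power of $\log T$ in Theorem~\ref{thQ}.

Section~\ref{secLB} contains the lower bounds obtained by localization, and Section~\ref{secav} the estimates on averaged local times. Theorems~\ref{th4}, \ref{th3} and \ref{thQ} are proved in Sections~\ref{sec4}, \ref{sec3} and \ref{secQ}. From now on $T$ is large, and we drop it from $\xi_T$ and $b_T$. The positive constants $c,C$ depend only on $d$ and $q$. We write $\ip fh=\sum_xf(x)h(x)$ and $f(K)=\sum_{x\in K}f(x)$.

\section{Lower bounds by localization}\label{secLB}

In this section and the next, $d\ge3$ and $q\ge q_c$. For $q=q_c$, the first lemma is \cite[Proposition 11]{Castell}.

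\begin{lemma}\label{loc}
If $1\ll b\ll t$, then $P[I_t\ge b^q]\ge e^{-(\chi+o(1))b}$. If $q$ is an integer, then also $P[Q_t\ge b^q]\ge e^{-(q\chi+o(1))b}$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be finitely supported with $\|f\|_2=1$, and let $\theta>\|f\|_{2q}^{-2}$. By the Donsker--Varadhan lower bound \cite{DV}, for any fixed $\delta>0$, the function $l_{\theta b}/(\theta b)$ is within $\delta$ of $f^2$ on the support of $f$ with probability at least $e^{-(\En(f)+o(1))\theta b}$. For small $\delta$, this event implies $I_t\ge I_{\theta b}\ge b^q$. If it occurs for each of the $q$ walks, then $Q_t\ge b^q$. Now optimize over $\theta$ and $f$.
\end{proof}

Since $dI_t=ql_t(X_t)^{q-1}dt$, time reversal gives
\begin{equation}\label{mean}
EI_T=q\int_0^TE[l_t(0)^{q-1}]\,dt .
\end{equation}
The variable $l_\infty(0)$ is exponential with mean $g$, so the integrand is bounded.

\begin{lemma}\label{prod}
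Let $1\ll\xi\ll T^q$. Fix $\alpha\ge0$ and $\alpha'\in\R$ with $\alpha+\alpha'>1$. There is $T'\sim T$ such that
\[
P[\hat I_T\ge\xi]\ge e^{-(\chi+o(1))(\alpha\xi)^{1/q}}\,P[\hat I_{T'}\ge\alpha'\xi].
\]
\end{lemma}

\begin{proof}
Choose $t$ with $\xi^{1/q}\ll t\ll\min(T,\xi)$, and let $T'=T-t$. As $u\mapsto u^q$ is superadditive, $I_T$ is at least the sum of $I_t$ and of an independent copy of $I_{T'}$. By \eqref{mean}, $EI_T-EI_{T'}\le Ct=o(\xi)$. It remains to bound $P[I_t\ge\alpha\xi]$ by Lemma~\ref{loc}.
\end{proof}

\section{Upper bounds for averaged local times}\label{secav}

\step{1}{Notation}
Let $L$ be the integer with $4T^2\le2^L<8T^2$, so that $L\asymp\log T$. Set
\[
D=[-2^{L-1},2^{L-1})^d\cap\Z^d,\qquad\Omega=\{X_t\in D\text{ for all }t\le T\}.
\]
The number of jumps is Poisson with mean $2dT$, so $P[\Omega^c]\le e^{-T^2}$.

We use a parameter $B$, and two quantities derived from it:
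\begin{equation}\label{B}
L^A\le B\le T^{3/2},\qquad N=B^{1/3},\qquad a=B^{11/12}.
\end{equation}
The constant $A=A(d,q)$ is fixed so large that the finitely many expressions of the form $L^CB^{-c}$ met below tend to $0$.

A \emph{cube} is a dyadic subcube $K$ of $D$, and $r_K\in\{1,2,4,\dots,2^L\}$ is its side. A \emph{partition} is a partition $\cP$ of $D$ into at most $N$ cubes, called its \emph{cells}. There are at most $e^{CNL}$ partitions. The operator $\Pi=\Pi_\cP$ replaces a function by its mean on each cell, and leaves it unchanged outside $D$. We define the seminorm
\[
\|l\|_{q,B}=\max_{\cP}\|\Pi_\cP l\|_q .
\]
Note that $\|l\|_{q,B}\le\|l\|_{q_c,B}$.

A cube is \emph{inner} if it has side at least $2$ and is contained in a cell. For $r_K\ge2$, let $\mathsf d_Kf$ be the function which vanishes outside $K$ and which, on each of the $2^d$ children of $K$, equals the mean of $f$ on that child minus its mean on $K$. By telescoping,
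\begin{equation}\label{haar}
f-\Pi f=\sum_{K\text{ inner}}\mathsf d_Kf .
\end{equation}

\step{2}{Feynman--Kac bounds under a reversible tilt}
Let $T=nm$ with $n$ an integer. Let $\Phi$ be a function of $(X_t,0\le t\le m)$ which is invariant under space translations and under time reversal, with $E\Phi=1$ and $|\Phi-1|\le\eta<1$. Put
\[
\rho=\frac{1+\eta}{1-\eta},\qquad \frac{d\widetilde P}{dP}=\prod_{i=0}^{n-1}\Phi(X_{im+\cdot}).
\]
The choice $\Phi=1$ gives $\widetilde P=P$ and $\rho=1$.

\begin{lemma}\label{FK}
Let $V:\Z^d\to\R$ be bounded.
\begin{enumerate}
\item If $\mu\in\R$ and $\ip V{f^2}\le\En(f)+\mu\|f\|_2^2$ for all $f\in\ell^2$, then $E_x[e^{\ip V{l_t}};X_t\in D]\le|D|^{1/2}e^{\mu t}$ for all $x$ and $t$.
\item If $V\ge0$ and $\rho\ip V{f^2}\le\En(f)$ for all $f\in\ell^2$, then $\widetilde E[e^{\ip V{l_T}};X_T\in D]\le|D|^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The expectation equals $\ip{\delta_x}{e^{t(\Delta+V)}\one_D}$, and $\Delta+V\le\mu$ on $\ell^2$.

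2. Let $v=\ip V{l_m}\ge0$ and $\mathcal K(x,y)=E_x[\Phi e^v;X_m=y]$. The expectation equals $\ip{\delta_0}{\mathcal K^n\one_D}$. The measure $\mathbb E=\sum_xE_x$ is invariant under time reversal, so $\mathcal K$ is a bounded symmetric operator with nonnegative entries. It is thus enough to show that $\ip f{\mathcal Kf}\le\|f\|_2^2$ for $f\ge0$.

The invariances of $\Phi$ give $\mathbb E[\Phi f(X_0)^2]=\mathbb E[\Phi f(X_m)^2]=\|f\|_2^2$. Using $\rho(e^v-1)\le e^{\rho v}-1$, we get
\begin{align*}
\|f\|_2^2-\ip f{\mathcal Kf}
&=\mathbb E\bigl[\Phi\bigl\{\tfrac12(f(X_0)-f(X_m))^2-f(X_0)f(X_m)(e^v-1)\bigr\}\bigr]\\
&\ge(1-\eta)\,\mathbb E\bigl[\tfrac12(f(X_0)-f(X_m))^2-f(X_0)f(X_m)(e^{\rho v}-1)\bigr]\\
&=(1-\eta)\bigl(\|f\|_2^2-\ip f{e^{m(\Delta+\rho V)}f}\bigr)\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{tail}
For all $y\ge0$, $\ \widetilde P[\|l_T\|_{q,B}\ge y,\ \Omega]\le\exp(-\chi y/\rho+CNL)$.
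\end{lemma}

\begin{proof}
Let $q'$ be the conjugate exponent of $q$. On the event considered, $\ip V{l_T}\ge y$ for some $V\ge0$ which is supported in $D$, is constant on the cells of a partition, and has $\|V\|_{q'}\le1$. Round $V$ down to multiples of $1/T$. This lowers $\ip V{l_T}$ by at most $1$, and leaves at most $e^{CNL}$ possible functions. Each satisfies $\chi\ip V{f^2}\le\chi\|f\|_{2q}^2\le\En(f)$. Apply Markov's inequality and Lemma~\ref{FK} to $\chi V/\rho$.
\end{proof}

In particular, with the exponent $q_c$,
\begin{equation}\label{reg}
P[\mathcal R^c]\le e^{-cB},\qquad\text{where }\ \mathcal R=\Omega\cap\{\|l_T\|_{q_c,B}\le B\}.
\end{equation}

\step{3}{Choice of the partition}
We say that $\cP$ is \emph{adapted} to a function $l\ge0$ if $l(K)\le ar_K^2$ for every cube $K$ contained in a cell of side at least $2$. A partition which refines an adapted one is adapted.

\begin{lemma}\label{adapt}
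Let $l\ge0$ be supported in $D$, with $\|l\|_{q_c,B}\le B$. Then $l(K)\le Br_K^2$ for every cube $K$, and some partition with at most $N/2$ cells is adapted to $l$.
\end{lemma}

\begin{proof}
Let $K_1,\dots,K_k$ be distinct cubes of the same side $r$, with $k\le B^{1/4}+1$. Splitting their strict ancestors produces at most $1+2^dLk\le N$ cells, among which are the $K_i$. Since $d(q_c-1)=2q_c$,
\[
\sum_{i\le k}\bigl(l(K_i)/r^2\bigr)^{q_c}=\sum_{i\le k}r^d\bigl(l(K_i)/r^d\bigr)^{q_c}\le B^{q_c}.
\]
The case $k=1$ is the first claim. Call $K$ heavy if $l(K)>ar_K^2$. As $(B/a)^{q_c}\le B^{1/4}$, there are at most $B^{1/4}$ heavy cubes of each side. Starting from $D$, split every cube of side at least $2$ which contains a heavy cube. The result is adapted, and has at most $1+2^d(L+1)^2B^{1/4}\le N/2$ cells.
\end{proof}

\step{4}{Replacing a potential by its averages}
Let $0<\alpha'\le\alpha$. A function $W\ge0$ supported in $D$ is of \emph{type $(\alpha,\alpha')$} for $\cP$ if
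\[
W(K)\le\alpha r_K^{d-2}\ \text{ for all cubes},\qquad W(K)\le\alpha'r_K^{d-2}\ \text{ for all inner cubes}.
\]

\begin{lemma}\label{poinc}
If $W$ is of type $(\alpha,\alpha')$, then for all $f\in\ell^2$,
\[
\ip W{f^2}\le CL^2\alpha\,\En(f),\qquad|\ip{W-\Pi W}{f^2}|\le CL^2\sqrt{\alpha\alpha'}\,\En(f).
\]
\end{lemma}

\begin{proof}
Write $\|f\|_W^2=\ip W{f^2}$, and let $\En_K(f)$ be the part of $\En(f)$ coming from edges inside $K$. The Poincar\'e inequality on $K$ gives $\|\mathsf d_Kf\|_\infty^2\le Cr_K^{2-d}\En_K(f)$. Cubes of the same side are disjoint. So \eqref{haar} and the triangle inequality over the $L$ possible sides give the first of the bounds
\begin{equation}\label{two}
\|f-\Pi f\|_W\le CL\sqrt{\alpha'\En(f)},\qquad\|\Pi f\|_W\le CL\sqrt{\alpha\En(f)}.
\end{equation}
The second is obtained in the same way. Indeed, on $D$, $\Pi f$ is the mean of $f$ over $D$ plus the sum of the remaining $\mathsf d_Kf$, and the square of this mean is at most $|D|^{-1/q_c}\|f\|_{2q_c}^2\le Cr_D^{2-d}\En(f)$. The first claim follows.

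Next, $\Pi W$ is also of type $(\alpha,\alpha')$. If $K$ is a union of cells, then $\Pi W(K)=W(K)$. Otherwise $K$ lies strictly inside a cell $K'$, and $\Pi W(K)=(r_K/r_{K'})^dW(K')\le\alpha'r_K^{d-2}$. Finally $\ip{W-\Pi W}{(\Pi f)^2}=0$, so
\[
\ip{W-\Pi W}{f^2}=\ip{W-\Pi W}{(f-\Pi f)^2+2(f-\Pi f)\Pi f}.
\]
Use the Cauchy--Schwarz inequality, and \eqref{two} for $W$ and for $\Pi W$.
\end{proof}

\section{Deviations of $I_T$ for $d\ge4$}\label{sec4}

In this section $d\ge4$, so that $q_c\le2$.

\step{1}{Intersections between a few pieces of the path}
For a subdivision $\tau=(0=t_0<\dots<t_n\le T)$, let $\ell_k=l_{t_k}-l_{t_{k-1}}$ and
\[
\Theta_q(\tau)=\|l_{t_n}\|_q^q-\sum_{k=1}^n\|\ell_k\|_q^q\ \ge0 .
\]

\begin{prop}\label{cross}
Let $B$ satisfy \eqref{B}. Let $\mathcal F$ be a deterministic family of at most $\exp(B^{2/3})$ subdivisions, each with $n\le B^{1/2}$. Outside an event of probability at most $e^{-cB}$, the event $\mathcal R$ holds and
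\[
\Theta_q(\tau)\le\|l_T\|_{q,B}^q+B^{q-c}\qquad\text{for all }\tau\in\mathcal F.
\]
\end{prop}

\begin{proof}
\emph{Case 1: $q=q_c$.} Let $W_k=ql_{t_{k-1}}^{q-1}$. Since $u\mapsto u^{q-1}$ is subadditive, $(u+v)^q-u^q-v^q\le qu^{q-1}v$ for $u,v\ge0$. Hence, for any partition,
\begin{equation}\label{split}
\Theta_q(\tau)\le\sum_k\ip{\Pi W_k}{\ell_k}+\sum_k\ip{W_k-\Pi W_k}{\ell_k}.
\end{equation}
By concavity of $u^{q-1}$, and then by convexity of $u^q$,
\[
\ip{\Pi W_k}{\ell_k}\le q\ip{(\Pi l_{t_{k-1}})^{q-1}}{\Pi\ell_k}\le\|\Pi l_{t_k}\|_q^q-\|\Pi l_{t_{k-1}}\|_q^q .
\]
So the first sum in \eqref{split} is at most $\|l_T\|_{q,B}^q$.

Concavity and the identity $(d-2)(q-1)=2$ also give
\[
W_k(K)\le qr_K^d\bigl(l_T(K)/r_K^d\bigr)^{q-1}=qr_K^{d-2}\bigl(l_T(K)/r_K^2\bigr)^{q-1}.
\]
Thus, on $\mathcal R$, every $W_k$ is of type $(qB^{q-1},qa^{q-1})$ for the adapted partition of Lemma~\ref{adapt}.

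Now fix a deterministic pair $(\cP,\tau)$, and let $\theta=CL^2(aB)^{(q-1)/2}$. Set $V_k=(W_k-\Pi W_k)/\theta$ if $W_k$ is of the above type for $\cP$, and $V_k=0$ otherwise. Then $V_k$ depends only on the path up to time $t_{k-1}$, and $\ip{V_k}{f^2}\le\En(f)$ by Lemma~\ref{poinc}. The Markov property and Lemma~\ref{FK} yield
\[
E\Bigl[\exp\Bigl(\sum_k\ip{V_k}{\ell_k}\Bigr);\Omega\Bigr]\le|D|^{n/2}.
\]
So, on $\Omega$, we have $\sum_k\ip{V_k}{\ell_k}\le B$ for all pairs $(\cP,\tau)$, except with probability at most $\exp(-B+CLB^{1/2}+B^{2/3})$. For the adapted partition, the second sum in \eqref{split} is then at most $\theta B=CL^2B^{q-(q-1)/24}$.

\emph{Case 2: $q>q_c$.} Let $\phi$ be the $C^1$ function which equals $u^q$ on $[0,a]$ and is affine on $[a,\infty)$. Then $0\le u^q-\phi(u)\le u^q\one_{u>a}$. The function $Ca^{q-q_c}u^{q_c}-\phi(u)$ is convex and vanishes at $0$, so it is superadditive. Therefore
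\[
\Theta_q(\tau)\le\sum_xl_T(x)^q\one_{l_T(x)>a}+Ca^{q-q_c}\Theta_{q_c}(\tau).
\]
Each site with $l_T(x)>a$ is a cell of the adapted partition, so the sum is at most $\|l_T\|_{q,B}^q$. By Case 1, $\Theta_{q_c}(\tau)\le2B^{q_c}$, and the last term is at most $CB^{q-(q-q_c)/12}$.
\end{proof}

Let $\Theta=\Theta_q(\tau)$, where $\tau$ is any fixed subdivision with two pieces. We have $\Theta\le T^q$, and $P[\Theta>2B^q]\le e^{-cB}$ for all $B$ as in \eqref{B}. Hence
\begin{equation}\label{node}
P[\Theta>y]\le e^{-cy^{1/q}}\ \text{ for }y\ge2L^{Aq},\qquad
E\bigl[\Theta^2\exp(L^{-A}\Theta^{1/q})\bigr]\le CL^{2Aq}.
\end{equation}

\step{2}{The variance}
For the discrete time walk, the next lemma is proved in \cite{A10}.

\begin{lemma}\label{var}
$\operatorname{var}(I_T)/T$ converges to a limit $\sigma^2\in(0,\infty)$.
\end{lemma}

\begin{proof}
Let $v(t)=\operatorname{var}(I_t)$. The variable $I_{t+t'}$ is the sum of $I_t$, of an independent copy of $I_{t'}$, and of a variable $\Theta$. By \eqref{node}, for $t+t'\ge1$,
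\[
\bigl|\sqrt{v(t+t')}-\sqrt{v(t)+v(t')}\bigr|\le C(t+t')^{1/4}.
\]
Taking $t=t'$ and iterating gives $v(t)\le Ct$. It follows that $|v(t+t')-v(t)-v(t')|\le C(t+t')^{3/4}$. By \cite{Ham}, if a sequence satisfies $v(i+j)\le v(i)+v(j)+h(i+j)$, with $h$ nondecreasing and $\sum h(i)/i^2<\infty$, then $v(i)/i$ has a limit. Our inequality extends this convergence from integer to real times.

To see that the limit is positive, let $p(u)=u^2(1-u)^2$. For an integer $0\le k\le T-1$, let $\mathcal A_k$ be the event that the walk jumps exactly once in $[k,k+1]$, and call $k+u_k$ the time of this jump. The variables $\zeta_k=\one_{\mathcal A_k}p''(u_k)$ are i.i.d., bounded and centered. Given $\mathcal A_k$ and the path outside $(k,k+1)$, the variable $u_k$ is uniform and
\[
I_T=(y+u_k)^q+(y'+1-u_k)^q+\text{constant}.
\]
Here $y$ and $y'$ are the times spent at $X_k$ and $X_{k+1}$ during $[0,T]\setminus[k,k+1]$. Since $E[y\mid\mathcal A_k]\le2g$, two integrations by parts give
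\[
E[I_T\zeta_k]\ge q(q-1)\,E\Bigl[\one_{\mathcal A_k}\int_0^1p(u)(y+u)^{q-2}du\Bigr]\ge c.
\]
Bessel's inequality yields $v(T)\ge c\lfloor T\rfloor$.
\end{proof}

\step{3}{Separation of the Gaussian part}
Let $\sqrt T\ll\xi\ll T^q$, and set
\[
s=\Psi_T(\xi)\asymp\min(\xi^2/T,\xi^{1/q}),\qquad B=L\xi^{1/q}.
\]
Then $s\to\infty$, $B\ge cLs$ and $B\ge T^{1/(2q)}$. Choose $m\in[e^{\sqrt L},2e^{\sqrt L})$ such that $T/m$ is a power of $2$. This $m$ is larger than any power of $L$ and smaller than any power of $T$. Let
\[
S=\sum_{i=1}^{T/m}\bigl(\|l_{im}-l_{(i-1)m}\|_q^q-EI_m\bigr).
\]

\begin{lemma}\label{dec}
Outside an event of probability at most $e^{-cLs}$, the event $\Omega$ holds and
\[
-\xi/L\ \le\ \hat I_T-S\ \le\ \|l_T\|_{q,B}^q+2\xi/L .
\]
\end{lemma}

\begin{proof}
Bisect $[0,T]$ repeatedly, down to intervals of length $m$. For each bisected interval $\nu$, let $\Theta_\nu\ge0$ be the self-intersection local time of $\nu$ minus those of its two halves. Then
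\[
\hat I_T-S=\sum_\nu(\Theta_\nu-E\Theta_\nu).
\]
There are at most $L$ generations. Each consists of at most $T/m$ i.i.d.\ variables satisfying \eqref{node}.

Put $h=B^{3q/4}$ and $\lambda=L^4s/\xi$. Then $\lambda h^{1-1/q}\le CL^{q+3}B^{-(q-1)/4}\le L^{-A}$, so $\lambda\Theta_\nu\le L^{-A}\Theta_\nu^{1/q}$ whenever $\Theta_\nu\le h$. By \eqref{node} and the inequality $e^x\le1+x+x^2e^{x_+}$, each of the variables
\[
Y_\nu=\Theta_\nu\one_{\Theta_\nu\le h}-E\Theta_\nu\qquad\text{and}\qquad Y_\nu=E\Theta_\nu-\Theta_\nu
\]
satisfies $Ee^{\lambda Y_\nu}\le\exp(C\lambda^2L^{2Aq})$. Also $\lambda^2T\le CL^8s$. So the sum of the $Y_\nu$ over one generation exceeds $\xi/L^2$ with probability at most
\[
\exp\bigl(-L^2s+CL^{2Aq+8}s/m\bigr)\le e^{-L^2s/2}.
\]
This proves the lower bound. For the upper bound, it remains to control the sum of the $\Theta_\nu$ over the \emph{large} intervals, those with $\Theta_\nu>h$.

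Let $k=\lceil B^{1/4}\rceil$. By \eqref{node}, the probability that some generation contains $k$ large intervals is at most $L(Te^{-cB^{3/4}})^k\le e^{-cB/2}$. Suppose this does not happen, and bisect only the large intervals and their ancestors. This gives a subdivision $\tau$ of $[0,T]$ into at most $1+L^2k\le B^{1/2}$ pieces, with endpoints in $m\Z$. By telescoping, $\Theta_q(\tau)$ is the sum of the $\Theta_\nu$ over the intervals just bisected, so
\[
\sum_{\nu\text{ large}}\Theta_\nu\le\Theta_q(\tau).
\]
There are at most $\exp(CLB^{1/2})$ such subdivisions. Proposition~\ref{cross} applies, and $B^{q-c}\le\xi/L$.
\end{proof}

\step{4}{The upper bound in Theorem~\ref{th4}}
Let $\lambda_0=Ls/\xi$. Then $\lambda_0\le T^{-c}$, so $\lambda_0m^q\to0$. The terms of $S$ are i.i.d., centered and bounded by $m^q$. By Lemma~\ref{var}, uniformly in $|\lambda|\le\lambda_0$,
\begin{equation}\label{lap}
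\log Ee^{\lambda S}=(1+o(1))\lambda^2\sigma^2T/2 .
\end{equation}
For these $\lambda$, the function $\Phi=e^{\lambda I_m}/Ee^{\lambda I_m}$ satisfies the assumptions of Section~\ref{secav} with $\rho=1+o(1)$, and $d\widetilde P/dP=e^{\lambda S}/Ee^{\lambda S}$. Given $u>0$, take $\lambda=\min(u/(\sigma^2T),\lambda_0)$. Then, for any event $\mathcal A$,
\begin{equation}\label{joint}
P[S\ge u,\ \mathcal A]\le\exp\Bigl(-(1-o(1))\min\Bigl\{\frac{u^2}{2\sigma^2T},\frac{Lsu}{2\xi}\Bigr\}\Bigr)\widetilde P[\mathcal A].
\end{equation}

Fix an integer $n\ge3$. Suppose that $\hat I_T\ge\xi$ and that the conclusion of Lemma~\ref{dec} holds. Then there are integers $i,j\ge0$ with $i+j=n-2$ such that
\[
\|l_T\|_{q,B}^q\ge j\xi/n,\qquad\text{and either $i=0$ or }S\ge i\xi/n .
\]
If $i\ge1$, we use \eqref{joint} with $u=i\xi/n$. If $i=0$, we take $\widetilde P=P$. If $j\ge1$, we bound the $\widetilde P$-probability by Lemma~\ref{tail}, where $NL=o(\xi^{1/q})$. If $j=0$, we bound it by $1$. In each case the probability is at most
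\[
\exp\bigl(-(1-o(1))\min\{s,\Psi_T((1-2/n)\xi)\}\bigr).
\]
Since $\Psi_T(t\xi)\ge t^2\Psi_T(\xi)$ for $0\le t\le1$, letting $n\to\infty$ gives $P[\hat I_T\ge\xi]\le e^{-(1-o(1))s}$.

\step{5}{The lower bound in Theorem~\ref{th4}}
Let $u_T$ achieve the minimum in $\Psi_T(\xi)$. Passing to subsequences, we may assume that $u_T/\xi\to\theta\in[0,1]$. Fix $\varepsilon>0$.

If $\theta=0$, then $s\ge(1-o(1))\chi\xi^{1/q}$. Apply Lemma~\ref{prod} with $\alpha=1+2\varepsilon$ and $\alpha'=-\varepsilon$. By Chebyshev's inequality, $P[\hat I_{T'}\ge-\varepsilon\xi]\to1$.

If $\theta>0$, then $s\asymp\xi^2/T$. Apply Lemma~\ref{prod} with $\alpha=1-\theta$ and $\alpha'=\theta+\varepsilon$. Formula \eqref{lap} now holds for every fixed multiple $\lambda$ of $\xi/T$. By the G\"artner--Ellis theorem, $S/\xi$ satisfies a large deviations principle with speed $\xi^2/T$ and rate function $x^2/(2\sigma^2)$. Use this and the lower bound of Lemma~\ref{dec}, both at time $T'$, to get
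\[
P[\hat I_{T'}\ge(\theta+\varepsilon)\xi]\ge\exp\Bigl(-(1+o(1))\frac{(\theta+\varepsilon)^2\xi^2}{2\sigma^2T}\Bigr).
\]
In both cases, letting $\varepsilon\to0$ gives $P[\hat I_T\ge\xi]\ge e^{-(1+o(1))s}$. Theorem~\ref{th4} is proved.\qed

\section{Deviations of $I_T$ for $d=3$}\label{sec3}

In this section $d=q=3$. We also write $G$ for convolution with the Green function. We have $G(x)=(4\pi|x|)^{-1}+O(|x|^{-3})$ by \cite[Theorem 4.3.1]{LL}. So, for $j=0,1,2$, the differences of $G$ of order $j$ are at most $C(1+|x|)^{-1-j}$. For a summable $\mu\ge0$, define the convex functional
\[
F(\mu)=\|\mu\|_3^3+6g\|\mu\|_2^2 .
\]

A \emph{profile} is a pair $(\cP,H)$, where $H$ vanishes outside $D$, is constant on the cells of $\cP$, and takes values in $[0,T]\cap T^{-2}\Z$. There are at most $e^{CNL}$ profiles. On $\Omega$, rounding $\Pi l_T$ down gives a profile with $F(H)\ge F(\Pi l_T)-C$.

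\step{1}{Comparison of $I_T$ with $F(\Pi l_T)$}

\begin{prop}\label{tanaka}
Let $B$ satisfy \eqref{B}. Outside an event of probability at most $e^{-cB}$, the event $\mathcal R$ holds and every partition adapted to $l_T$ satisfies
\[
|I_T-6g^2T-F(\Pi l_T)|\le B^{-1/30}\bigl(B^3+\sqrt T\,B^{3/2}\bigr).
\]
\end{prop}

\begin{proof}
\emph{An identity.} Given a partition and a function $H$ constant on its cells, put $\bar l_t=\Pi l_t$ and
\begin{gather*}
W_t=3l_t^2+6(H-\bar l_t)l_t+6gl_t,\qquad\omega_t=6(l_t+H-\bar l_t+g),\\
\mathcal D(H)=\int_0^T(W_t-\Pi W_t-g\omega_t)(X_t)\,dt .
\end{gather*}
For any $h_t$, we have $h_t(X_t)dt=\ip{h_t}{dl_t}$ and $\Pi h_t(X_t)dt=\ip{h_t}{d\bar l_t}$. So, for $H=\bar l_T$,
\begin{align*}
\int_0^TW_t(X_t)dt&=I_T+3\int_0^T\ip{H-\bar l_t}{d(l_t^2)}+3g\|l_T\|_2^2,\\
\int_0^T\Pi W_t(X_t)dt&=3\int_0^T\ip{l_t^2}{d\bar l_t}+\|H\|_3^3+3g\|H\|_2^2,\\
g\int_0^T\omega_t(X_t)dt&=3g\|l_T\|_2^2+3g\|H\|_2^2+6g^2T.
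\end{align*}
The two integrals on the right are equal, by integration by parts. Hence
\begin{equation}\label{iden}
\mathcal D(\bar l_T)=I_T-6g^2T-F(\bar l_T).
\end{equation}
Rounding $\bar l_T$ down to a profile changes $\mathcal D$ by at most $C$.

\emph{A martingale.} Fix a deterministic profile, and let $U_t=G(W_t-\Pi W_t)$. This function depends only on the path up to time $t$. It is bounded and absolutely continuous on $[0,T]$, with $U_0=0$ and $-\Delta U_t=W_t-\Pi W_t$. The process
\[
M_t=U_t(X_t)-\int_0^t(\partial_uU_u+\Delta U_u)(X_u)\,du
\]
is the compensated sum of the jumps of $U_t(X_t)$, and
\begin{equation}\label{Ddec}
\mathcal D(H)=M_T-U_T(X_T)+\int_0^Te_t\,dt,\qquad e_t:=(\partial_tU_t-g\omega_t)(X_t).
\end{equation}
Let $\psi(x)=e^x-1-x$ and $\lambda\in\R$. The exponential supermartingale of $\lambda M$ shows that, except with probability $e^{-B}$,
\begin{equation}\label{expm}
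\lambda M_T\le B+\int_0^T\sum_{y\sim X_t}\psi\bigl(\lambda(U_t(y)-U_t(X_t))\bigr)dt .
\end{equation}
After discarding an event of probability $e^{-cB}$, we may assume that $\mathcal R$ holds, and that \eqref{expm} holds for all profiles and all $\lambda=\pm2^{-k}$ with $0\le k\le CL$.

The rest of the proof is deterministic. Let $\cP$ be adapted to $l_T$, and let $H$ be $\bar l_T$ rounded down. Put
\[
w=6(l_T+\bar l_T+g),\qquad W^*=l_Tw,\qquad z=l_Tw^2,\qquad Z=z(D).
\]
Then $|\omega_t|\le w$ and $|W_t|\le W^*$. Since $\ip{l_T}{\bar l_T^2}=\|\bar l_T\|_3^3\le I_T$, we have $cT\le Z\le C(I_T+T)$. The Cauchy--Schwarz inequality gives, for any set $K$,
\begin{equation}\label{CS}
W^*(K)^2\le l_T(K)\,z(K).
\end{equation}
By Lemma~\ref{adapt}, any ball of radius $r\ge1$ has $l_T$-mass at most $CBr^2$, hence $W^*$-mass at most $Cr\sqrt{BZ}$.

\emph{The last two terms of \eqref{Ddec}.} We have $G\one_K\le Cr_K^2$. Summing over dyadic shells for $GW^*$, and over cells for $G\Pi W^*$, we get
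\[
|U_T(X_T)|\le(GW^*+G\Pi W^*)(X_T)\le C(L+N)\sqrt{BZ}.
\]
Next, $\partial_tW_t=\omega_t\delta_{X_t}-6l_t\Pi\delta_{X_t}$. If $X_t$ is in the cell $K$, this gives
\[
e_t=-r_K^{-3}\bigl(\omega_t(X_t)\,G\one_K(X_t)+6\,G[(l_t-\bar l_t)\one_K](X_t)\bigr).
\]
Both $G(l_T\one_K)$ and $G(\bar l_T\one_K)$ are at most $CBr_K$ on $K$, the first by summing over shells. Therefore
\[
\int_0^T|e_t|\,dt\le C\sum_{K\in\cP}\Bigl(\frac{W^*(K)}{r_K}+\frac{B\,l_T(K)}{r_K^2}\Bigr)\le CN\bigl(\sqrt{BZ}+B^2\bigr).
\]

\emph{The martingale term.} The function $\mathsf d_KW_t$ is supported in $K$, has sum zero, and is bounded by $CW^*(K)/r_K^3$. Let $\pi(x,K)=(1+\operatorname{dist}(x,K)/r_K)^{-3}$. We use \eqref{haar}, with the first differences of $G$ when $\operatorname{dist}(x,K)\le r_K$ and the second differences otherwise. For $x\in D$ and $y\sim x$, this gives
\[
|U_t(y)-U_t(x)|\le C\sum_{K\text{ inner}}\pi(x,K)\,W^*(K)/r_K^2 .
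\]
Summing over shells once more,
\[
\sum_K\pi(x,K)\le CL^2,\qquad\sum_xl_T(x)\pi(x,K)\le CBr_K^2 ,
\]
where the first sum runs over all cubes. As $\cP$ is adapted, \eqref{CS} gives $W^*(K)^2\le ar_K^2z(K)$ for inner cubes. By the Cauchy--Schwarz inequality,
\[
|U_t(y)-U_t(x)|^2\le CL^2a\sum_K\pi(x,K)\,z(K)/r_K^2\le CL^2aZ .
\]
Integrating the middle expression against $l_T$, we obtain
\[
\int_0^T\sum_{y\sim X_t}|U_t(y)-U_t(X_t)|^2dt\le CL^2aB\sum_Kz(K)\le CL^3aBZ .
\]
In \eqref{expm}, take $\lambda$ of either sign, with $|\lambda|$ within a factor $2$ of $(L^3aZ)^{-1/2}$. Since $\psi(x)\le x^2$ for $|x|\le1$, we get $|M_T|\le CB\sqrt{L^3aZ}$.

\emph{Conclusion.} By \eqref{iden}, \eqref{Ddec} and these bounds,
\begin{equation}\label{self}
|I_T-6g^2T-F(\bar l_T)|\le CL^{3/2}B^{3/2-1/24}\sqrt{I_T+T}+CB^{7/3}.
\end{equation}
On $\mathcal R$, $\|\bar l_T\|_3^3\le B^3$ and $\|\bar l_T\|_2^2\le\sqrt{TB^3}$. So \eqref{self} implies $I_T\le C(T+B^3)$. Substituting this into the right side of \eqref{self} proves the proposition.
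\end{proof}

\step{2}{The variational problem}
Define
\begin{align}
\mathcal Y(\beta)&=\sup\bigl\{\|\varphi\|_6^6+6g\|\varphi\|_4^4:\ \|\varphi\|_2\le1,\ \|\nabla\varphi\|_2^2\le\beta\bigr\}\notag\\
&=\sup\bigl\{\beta^3\|\varphi\|_6^6+6g\beta^{3/2}\|\varphi\|_4^4:\ \|\varphi\|_2\le1,\ \|\nabla\varphi\|_2\le1\bigr\},\label{Y}
\end{align}
where $\varphi\in H^1(\R^3)$. The second line follows from the dilations $t^{3/2}\varphi(t\,\cdot)$. Let $\mathcal Z(\beta)=\max\{\mathcal Y(\beta),(\beta/\chi)^3\}$. By \eqref{Y}, the functions $\mathcal Y$ and $\mathcal Z$ are convex, strictly increasing, and of order $\beta^3+\beta^{3/2}$. Their inverses are $\mathcal J_0$ and $\mathcal J$. Also $\mathcal Y(\beta)\sim6g\kappa^4\beta^{3/2}$ as $\beta\to0$, which gives the behavior of $\mathcal J$ at $0$.

The sharp Sobolev inequality on $\R^3$ reads $\|\nabla\varphi\|_2^2\ge3(\pi/2)^{4/3}\|\varphi\|_6^2$ \cite{Tal}, and $3(\pi/2)^{4/3}>5$. On the other hand $\chi\le5$, since the function equal to $1$ at the origin, $1/6$ at its neighbors and $0$ elsewhere has energy $5$. By \eqref{Y}, $\mathcal Y(\beta)/\beta^3$ is a convex function of $t=\beta^{-3/2}$ which is smaller than $\chi^{-3}$ at $t=0$ and tends to infinity with $t$. It crosses the level $\chi^{-3}$ exactly once. This proves the existence of $y_c$.

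The lattice version of $\mathcal Y$ is
\[
F^*_T(\beta)=\sup\{F(f^2):\ \|f\|_2^2=T,\ \En(f)\le\beta\}.
\]

\begin{lemma}\label{varpb}
As $\beta\to\infty$, uniformly in $T$, $\ F_T^*(\beta)\le(1+o(1))\,T\mathcal Z(\beta T^{-1/3})$.
\end{lemma}

\begin{proof}
Let $f\ge0$ satisfy the constraints, so that $\|f\|_6^6\le(\beta/\chi)^3$. Fix $n\ge2$. The number of disjoint intervals $(h,nh]$ that fit in $[\beta^{1/8},\beta^{1/4}]$ tends to infinity. For one of them, $\sum f^6\one_{h<f\le nh}=o(\beta^3)$. Also $\sum f^4\one_{f>h}\le h^{-2}\|f\|_6^6=o(\beta^3)$.

Let $f_1=\min(f,h)$, $f_2=(f-h)_+$ and $\beta_i=\En(f_i)$. The increments of $f_1$ and $f_2$ have the same sign, so $\beta_1+\beta_2\le\beta$. Where $f>nh$ we have $f_2\ge(1-1/n)f$. Hence
\[
F(f^2)\le F(f_1^2)+(1-1/n)^{-6}(\beta_2/\chi)^3+o(\beta^3).
\]
View $f_1$ as a step function on $\R^3$, and let $\tilde f=f_1*\one_{[-1/2,1/2]^3}$ be its multilinear interpolation. Then $\|\tilde f\|_2^2\le T$, $\|\nabla\tilde f\|_2^2\le\beta_1$ and $\|\tilde f-f_1\|_2\le C\sqrt\beta$. For $p=4$ and $p=6$, convexity gives
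\[
\|f_1\|_p^p-\|\tilde f\|_p^p\le C\sqrt\beta\,\|f_1^{p-1}\|_2\le C\sqrt\beta\,h^{p-4}\|f\|_6^3\le C\beta^{5/2}.
\]
Taking $\varphi=\tilde f(T^{1/3}\cdot)$, we get $F(f_1^2)\le T\mathcal Y(\beta_1T^{-1/3})+C\beta^{5/2}$. Now $\mathcal Z$ is superadditive, being convex with $\mathcal Z(0)=0$. Thus
\[
F(f^2)\le(1-1/n)^{-6}\,T\mathcal Z(\beta T^{-1/3})+o(\beta^3).
\]
Since $T\mathcal Z(\beta T^{-1/3})\ge(\beta/\chi)^3$ and $n$ is arbitrary, the lemma follows.
\end{proof}

\step{3}{The upper bound in Theorem~\ref{th3}}

\begin{lemma}\label{Ftail}
For all $\beta>0$, $\ P[\max_\cP F(\Pi l_T)>F_T^*(\beta)+C,\ \Omega]\le e^{-\beta+CNL}$.
\end{lemma}

\begin{proof}
It is enough to show that $P[\Pi l_T\ge H,\ \Omega]\le|D|^{1/2}e^{-\beta}$ for each profile with $F(H)>F^*_T(\beta)$. Let $V=3H^2+12gH$, and for $\beta'>0$ let
\[
\phi(\beta')=\sup\{\ip V{f^2}:\ \|f\|_2^2=T,\ \En(f)\le\beta'\}.
\]
By convexity,
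\begin{equation}\label{conv}
F(\mu)\ge F(H)+\ip V{\mu-H}.
\end{equation}
It follows that $\phi(\beta)<\ip VH$. As $V$ is nonnegative and constant on cells, $\Pi l_T\ge H$ implies $\ip V{l_T}>\phi(\beta)$.

The function $\phi$ is nondecreasing. It is concave because $\mu\mapsto\En(\sqrt\mu)$ is convex. So there is $p\ge0$ such that
\[
\ip V{f^2}\le\phi(\beta)+p(\En(f)-\beta)\qquad\text{whenever }\|f\|_2^2=T .
\]
If $p=0$, the choice $f=\sqrt{l_T}$ shows that our event is empty. If $p>0$, apply part 1 of Lemma~\ref{FK} to $V/p$, with $\mu T=\phi(\beta)/p-\beta$, and use Markov's inequality.
\end{proof}

Now let $\xi$ be as in Theorem~\ref{th3}, and set
\[
b=T^{1/3}\mathcal J(\xi/T),\qquad B=Lb .
\]
Then $\xi=T\mathcal Z(bT^{-1/3})\asymp b^3+\sqrt T\,b^{3/2}$. If $A_0$ is large, then \eqref{B} holds, $NL=o(b)$, and the error in Proposition~\ref{tanaka} is $o(\xi)$. Moreover,
\[
El_\infty(0)^2-El_t(0)^2=2\iint_{u+v>t}P[X_u=0]P[X_v=0]\,du\,dv\le Ct^{-1/2},
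\]
so \eqref{mean} gives $EI_T=6g^2T+O(\sqrt T)$. Thus, outside an event of probability $e^{-cLb}$, the event $\mathcal R$ holds and
\begin{equation}\label{repl}
\hat I_T=F(\Pi l_T)+o(\xi)\qquad\text{for every partition adapted to }l_T,
\end{equation}
with a deterministic bound on the error. An adapted partition exists by Lemma~\ref{adapt}.

Take $\beta=(1-\varepsilon)b$. By Lemma~\ref{varpb} and the convexity of $\mathcal Z$, $F^*_T(\beta)\le(1-\varepsilon+o(1))\xi$. So \eqref{repl} and Lemma~\ref{Ftail} give $P[\hat I_T\ge\xi]\le e^{-(1-\varepsilon-o(1))b}$ for every $\varepsilon\in(0,1)$.

\step{4}{The lower bound in Theorem~\ref{th3}}
Since $\mathcal J$ is concave, $\mathcal J(y/(1-\varepsilon))\le\mathcal J(y)/(1-\varepsilon)$. It is therefore enough to prove that, for each $\xi$ as in the theorem and each $\varepsilon\in(0,1)$, eventually
\begin{equation}\label{goal}
P[\hat I_T\ge(1-\varepsilon)\xi]\ge e^{-(1+\varepsilon)b}.
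\end{equation}
We may argue along subsequences.

\emph{Case 1: $\xi\ge y_cT$.} Here $b=\chi\xi^{1/3}$. Use Lemma~\ref{prod} with $\alpha=1+\varepsilon$ and $\alpha'=-\varepsilon/2$. As $F\ge0$, \eqref{repl} at time $T'$ shows that $P[\hat I_{T'}\ge-\varepsilon\xi/2]\to1$. This gives \eqref{goal}.

\emph{Case 2: $\xi<y_cT$.} Let $R=\sqrt{T/b}$ and $u=T/R^3=(bT^{-1/3})^{3/2}$. Then $R\to\infty$ and $u$ is bounded, so we may assume that $u\to u_\infty\ge0$. By \eqref{Y},
\[
\xi=Tu\,\sup\{u\|\varphi\|_6^6+6g\|\varphi\|_4^4:\ \|\varphi\|_2\le1,\ \|\nabla\varphi\|_2\le1\}\asymp Tu .
\]
Choose $\varphi\in C_c^\infty(\R^3)$ nearly optimal for $u_\infty$. We may take $\|\varphi\|_2=1$. Indeed, if $t=\|\varphi\|_2<1$, then $t^{1/2}\varphi(t\,\cdot)$ has $L^2$ norm $1$, the same energy, the same $L^6$ norm, and a larger $L^4$ norm. Set
\[
H=u\varphi^2(\cdot/R),\qquad V=3H^2+12gH,\qquad v=3u_\infty\varphi^4+12g\varphi^2 .
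\]
If $\varphi$ is close enough to optimal, Riemann sums give $F(H)\ge(1-\varepsilon/2)\xi$ for large $T$. Also $\ip VH=Tu(\int v\varphi^2+o(1))$, and $V=u(v(\cdot/R)+o(1))$ uniformly.

We claim that for each $\delta>0$, and $T$ large, the event
\[
\mathcal A=\Bigl\{\frac1T\int_0^Tv(X_t/R)\,dt\ge\int v\varphi^2-\delta\Bigr\}
\]
has probability at least $e^{-(1+\delta)b}$. Let $\mathsf B$ be Brownian motion with generator the Laplacian, and let $O$ be an open ball containing the closed unit ball and the support of $\varphi$. We use the following Donsker--Varadhan lower bound \cite{DV}. Uniformly in $|\mathsf B_0|\le1$, with probability at least $e^{-(\|\nabla\varphi\|_2^2+o(1))t}$, the path stays in $O$ up to time $t$ and its normalized occupation measure lies in a given weak neighborhood of $\varphi^2dx$. Allowing one more unit of time to return to the unit ball, we find $t_0$ such that
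\[
\inf_{|x|\le1}P_x\Bigl[\frac1{t_0}\int_0^{t_0}v(\mathsf B_t)dt>\int v\varphi^2-\frac\delta2,\ |\mathsf B_{t_0}|<1\Bigr]\ge e^{-(1+\delta/2)t_0}.
\]
This event is open. By Donsker's theorem and compactness of the unit ball, the same infimum for $(X_{R^2t}/R)$ is at least $e^{-(1+\delta)t_0}$ when $R$ is large. Since $T/R^2=b\to\infty$ and $v\ge0$, the claim follows by concatenating $\lfloor b/t_0\rfloor$ such pieces.

Suppose that $\mathcal A$, $\mathcal R$ and \eqref{repl} hold. Refine the partition of Lemma~\ref{adapt} so that the cells meeting the support of $H$ have side at most $\delta R$. This adds $O(L)$ cells, so we still have an adapted partition. For it, $\|\Pi V-V\|_\infty\le C_\varphi\delta u$. By \eqref{conv},
\[
F(\Pi l_T)\ge F(H)+\ip{\Pi V}{l_T}-\ip VH\ge F(H)-C'_\varphi\,\delta\,Tu .
\]
For small $\delta$, this yields $\hat I_T\ge(1-\varepsilon)\xi$ with probability at least $e^{-(1+\delta)b}-e^{-cLb}$. So \eqref{goal} holds, and Theorem~\ref{th3} is proved.\qed

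\section{Upper bound for $Q_T$}\label{secQ}

The lower bound in Theorem~\ref{thQ} is Lemma~\ref{loc}. For the upper bound, let $B=Lb$, which satisfies \eqref{B} if $A_0$ is large. Write $\ell_i=l_T^{(i)}$. Each assertion below holds outside an event of probability $e^{-cB}$, which is negligible at speed $b$.

By Lemma~\ref{tail}, all the walks stay in $D$ and $\|\ell_1+\dots+\ell_q\|_{q,B}\le B$. Lemma~\ref{adapt} provides a partition adapted to this sum, hence to each $\ell_i$. We show that for this partition
\begin{equation}\label{Qrep}
Q_T\le\sum_x\prod_{i=1}^q\Pi\ell_i(x)+CL^4B^{q-1/24}.
\end{equation}

We use the following rule. Suppose that for each deterministic $\cP$ we are given a function $W$ which is independent of the $i$th walk, and let $\alpha,\alpha'$ be deterministic. Condition on $W$, apply Lemmas~\ref{poinc} and \ref{FK}, and take a union bound over $\cP$. This shows that, for every $\cP$ for which $W$ is of type $(\alpha,\alpha')$,
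\begin{equation}\label{rule}
\ip W{\ell_i}\le\ip{\Pi W}{\ell_i}+CL^2B\sqrt{\alpha\alpha'} .
\end{equation}

\emph{Case 1: $d=4$, $q=2$.} The function $W=\ell_1$ is of type $(B,a)$. So \eqref{rule} with $i=2$ gives \eqref{Qrep}.

\emph{Case 2: $d=3$, $q=3$.} For a cube $K$, let $\beta_K=\max\ell_1(K')/r_{K'}^2$, the maximum being over the cubes $K'\subset K$. Then $(\ell_1\one_K)(K')\le\beta_Kr_K\,r_{K'}$ for every cube $K'$. Condition on the first walk, and use the first inequality of Lemma~\ref{poinc}, Lemma~\ref{FK}, and a union bound over $K$. We obtain
\[
(\ell_1\ell_2)(K)\le CL^2B\beta_Kr_K\qquad\text{for all cubes }K.
\]
Thus $\ell_1\ell_2$ is of type $(CL^2B^2,CL^2Ba)$, and \eqref{rule} with $i=3$ gives
\[
Q_T\le\ip{\ell_1\Pi\ell_3}{\ell_2}+CL^4B^{3-1/24}.
\]
The function $W=\ell_1\Pi\ell_3$ is of type $(B^2,a^2)$. Indeed, if $K$ lies in a cell $K'$ of side at least $2$, then $W(K)\le ar_K^2\cdot a/r_{K'}\le a^2r_K$. If $K$ is a union of cells, then by H\"older's inequality
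\[
W(K)=\ip{\one_K\Pi\ell_1}{\Pi\ell_3}\le r_K\|\Pi\ell_1\|_3\|\Pi\ell_3\|_3\le B^2r_K .
\]
Since $\Pi W=\Pi\ell_1\,\Pi\ell_3$, rule \eqref{rule} with $i=2$ gives \eqref{Qrep}.

The error in \eqref{Qrep} is $o(b^q)$. By H\"older's inequality and the inequality of arithmetic and geometric means, $Q_T\ge b^q$ then implies
\[
\sum_{i=1}^q\|\ell_i\|_{q,B}\ge(1-o(1))\,qb .
\]
The $q$ terms are independent and at most $T$. Sum over the possible values of their integer parts and apply Lemma~\ref{tail}. The probability is at most $\exp(-(1-o(1))q\chi b+CNL)$, and $NL=o(b)$. Theorem~\ref{thQ} is proved.\qed

\end{document}
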